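\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}(2)}
\newcommand{\sll}{\mathfrak{sl}(2)}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\p}{\partial}
\newcommand{\koniec}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Fern\'andez--Gray types of seventh order ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution space of a 7th order ODE with vanishing W\"unschmann invariants carries a conformal $G_2$ structure. Dunajski and Godli\'nski showed that three such equations are linear in $y^{(6)}$. We show that, up to complex contact equivalence, exactly eight are rational in $y^{(6)}$. Seven of them give all the structures with closed Lee form, and six give all the co--calibrated ones. The eighth appears to be new. We also prove that a structure of type $\W_1+\W_3+\W_4$ is a Veronese web, Bryant's weak $G_2$ structure, or the structure on the space of cuspidal cubics. Exactly twelve of the sixteen Fern\'andez--Gray types arise from ODEs.
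\end{abstract}
\maketitle

\section{Introduction}
Take the graphs of rational functions with one movable pole,
\[
y=\frac{r_0+r_1x+\dots+r_5x^5}{x-x_0}.
\]
They depend on seven parameters and solve $6y^{(5)}y^{(7)}=7(y^{(6)})^2$. A variation of the parameters changes $y$ by a sextic polynomial divided by $(x-x_0)^2$. Tangent vectors to the parameter space are therefore binary sextics, and since $SL(2)$ acts on sextics through $G_2$, this space acquires a conformal $G_2$ structure.

Dunajski and Godli\'nski \cite{DG} constructed such a structure for every equation
\begin{equation}\label{ode}
y^{(7)}=F(x,y,y',\dots,y^{(6)})
\end{equation}
whose W\"unschmann invariants vanish, and expressed its torsion forms $(\lambda,\tau_2,\tau_3,\Theta)$ through $F$. Their classification theorem \cite[Theorem 5.2]{DG} concerns the condition $\tau_3=0$, which says that $F$ is linear in $y^{(6)}$. It leaves three geometries: the flat one, Bryant's weak $G_2$ structure \cite{B87}, and one closed structure. Doubrov and Dunajski \cite{DD} then found a co--calibrated example with $\tau_3\ne0$ on the space of cuspidal cubics. Later work has explained why the Cartan connection descends to the solution space \cite{CDT}, bounded the symmetry algebras \cite{KT}, and shown that the general structure depends on functions of three variables \cite{FK}. To our knowledge the following questions have remained open.
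\begin{itemize}
\item Which equations give co--calibrated structures? More generally, when is $\tau_2=0$, and when is the Lee form $\Theta$ closed?
\item Which of the sixteen Fern\'andez--Gray types occur?
\item Which equations appear if `linear in $y^{(6)}$' is relaxed to `rational in $y^{(6)}$'?
\end{itemize}
We answer all three (Theorems \ref{th.rat} and \ref{th.types}, stated in Section \ref{s.results} and proved in Section \ref{s.proofs}). The last question leads to an equation which we have not found in the literature. Its general solution is the orbit of the nodal cubic $9y^2=4x(x+3)^2$ under a seven--dimensional group of contact transformations.

Two methods are combined. Cohomology on the twistor line solves the linear part of the Bianchi identity (Section \ref{s.bianchi}) and identifies the Veronese webs (Section \ref{s.twistor}). The non--linear constraints come from the fact that the torsion components are polynomials on each solution curve (Section \ref{s.quad}). We take from \cite{DG} the formulae recalled in Section \ref{s.gl2}. All further calculations can be done by hand.

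\section{$GL(2)$ structures}\label{s.gl2}
We work locally and in the holomorphic category. Real analytic equations are covered by complexification, and we do not list real forms. Put $(p,q,r,s,t,u)=(y',\dots,y^{(6)})$ and $F_k=\p F/\p y^{(k)}$, and let $\D$ be the total derivative on the jet space $J^6$. Let $V_n=H^0(\CP^1,\OO(n))$ be the space of polynomials of degree at most $n$ in $z$, and put $V=V_6$.

Call (\ref{ode}) \emph{admissible} if its five W\"unschmann invariants vanish. Equivalently, its linearisation at each solution can be trivialised by a rescaling and a change of the independent variable \cite{Dou}. We need the explicit form of only the first condition:
\begin{equation}\label{W}
W:=49\,\D(\D F_6-F_5)+\tfrac{98}{5}F_4+F_6\,(4F_6^2+14F_5-42\,\D F_6)=0 .
\end{equation}

The solution space $M$ of an admissible equation has a $GL(2)$ structure with a canonical connection $\Gamma=(\Gamma_+,\Gamma_0,\Gamma_-,\Gamma_1)$, where $\Gamma_1$ is the central part \cite[Sections 9, 10]{DG}. We write the soldering form as $\theta(z)=\sum_i\binom6i\theta^{i+1}z^i$. The structure equations begin with
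\begin{equation}\label{str}
\begin{aligned}
d\theta^1&=6(\Gamma_1+\Gamma_0)\wedge\theta^1-6\Gamma_+\wedge\theta^2+T^1,\\
d\theta^2&=-\Gamma_-\wedge\theta^1+(6\Gamma_1+4\Gamma_0)\wedge\theta^2-5\Gamma_+\wedge\theta^3+T^2 .
\end{aligned}
\end{equation}
Two equations are contact equivalent if and only if their coframes $(\theta,\Gamma)$ are equivalent. The torsion of $\Gamma$ takes values in a fixed submodule of $\Lambda^2V^*\otimes V$,
\[
T=(b,a,\lambda)\in\cT=V_4\oplus V_2\oplus V_0 ,
\]
and the centre of $GL(2)$ rescales the three components by a common factor. We use the following features of the formula for $T$ in \cite[Appendix B]{DG}.
\begin{itemize}
\item[(T1)] $T^1\equiv0$ modulo $\theta^1,\theta^2$. The form $\theta^7$ does not occur in $T^1$, and occurs in $T^2$ only through $\theta^1\wedge\theta^7$.
\item[(T2)] The coefficients of $\theta^1\wedge\theta^6$ in $T^1$ and of $\theta^2\wedge\theta^6$ in $T^2$ are $-\frac{77}{36}b_2$ and $-\frac{11}{18}b_2$, where $b_2$ is a component of $b$.
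\end{itemize}

\subsection{Leading coefficients}
A point of $J^6$ is a solution curve with a marked point. The \emph{leading coefficient} of a $V_m$--valued tensor on $M$ is its value at the marked point, in the frame with $\theta^1=dy-p\,dx$ and $\theta^2=dp-q\,dx$. It determines the tensor. Up to non--zero constants, which we absorb into $b,a,\lambda$, the leading coefficients of the torsion are \cite[Theorem 5.1 and its proof]{DG}
\begin{equation}\label{inv}
\begin{aligned}
\sfb&=F_{66},\qquad \sa=21\,\D F_{66}+14F_{65}+15F_6F_{66},\\
\Lambda&=F_{66}\big(9\,\D F_6-\tfrac97F_6^2-15F_5\big)+12F_{65}F_6+14F_{55}-\tfrac{84}5F_{64}.
\end{aligned}
\end{equation}
The vector field $\p_u$ is annihilated by $\theta^1,\dots,\theta^6$, and $\theta^7(\p_u)$ is a non--zero constant. Contracting (\ref{str}) with $\p_u$ and using (T1) shows that $\Gamma_+,\Gamma_0,\Gamma_1$ annihilate it too, while $\Gamma_-$ does not act on leading coefficients. Hence, up to non--zero constants,
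\begin{equation}\label{lead}
\p_u\sfb,\ \p_u\sa,\ \p_u\Lambda\quad\text{are the leading coefficients of}\quad(\nabla b)_{10},\ (\nabla a)_8,\ \nabla\lambda,
\end{equation}
where the subscript $m$ denotes the component in $V_m$.

Let $\Omega\neq0$ and $P$ satisfy
\begin{equation}\label{P}
\D\Omega=\tfrac17F_6\,\Omega,\qquad 56P=3\,\D F_6-F_5-\tfrac37F_6^2 .
\end{equation}
The substitution $\delta y=\Omega f$ turns the linearised equation into $\D^7f+56P\,\D^5f+\dots=0$. By admissibility this is the sixth symmetric power of $\D^2\ell+P\ell=0$. So vectors on $M$ are $\Omega$ times sextics in a unimodular basis $\ell_1,\ell_2$ of solutions. The torsion has the opposite central weight to a vector. Therefore, along each solution of (\ref{ode}),
\begin{equation}\label{poly}
\Omega\sfb,\ \Omega\sa,\ \Omega\Lambda\quad\text{are forms in $\ell_1,\ell_2$ of degrees $4,2,0$}
\end{equation}
with constant coefficients. These forms are $b,a,\lambda$. In particular
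\begin{equation}\label{DL}
\D\Lambda+\tfrac17F_6\Lambda=0 .
\end{equation}

\subsection{Fern\'andez--Gray types}
The three--form $\phi$ of the $G_2$ structure satisfies
\[
d\phi=\lambda*\phi+\tfrac34\Theta\wedge\phi+*\tau_3,\qquad d*\phi=\Theta\wedge*\phi-\tau_2\wedge\phi ,
\]
where $\lambda$ agrees with the scalar above up to a constant factor. The forms $\lambda,\tau_2,\tau_3,\Theta$ lie in the $G_2$ modules $\W_1,\W_2,\W_3,\W_4$ of \cite{FG}. The \emph{exact type} of $\phi$ is the sum of those modules whose form is not identically zero. A conformal change rescales the first three forms and adds an arbitrary exact form to $\Theta$.

By \cite[Theorem 5.1 and its proof]{DG}, $\tau_3=0$ if and only if $b=0$, $\tau_2=0$ if and only if $a=0$, and $\Theta=24\Gamma_1$. The $V_2$ part of $d\Theta$ vanishes if $a=0$, and
\begin{equation}\label{lee}
(d\Theta)_{10}=0\iff F_{666}=0,\qquad (d\Theta)_6=0\iff 7\,\p_u\Lambda=\sa\sfb .
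\end{equation}
(The expression given there for the last component equals $(7\p_u\Lambda-\sa\sfb)/42$. To see this, expand $(\D F)_6=\p_u\D F$, $(\D F)_{66}$ and $\p_u\Lambda$ using $[\p_u,\D]=\p_t+F_6\p_u$.)

\section{$G_2$ structures from ODEs}\label{s.results}
Below, `equivalent' means locally contact equivalent near a generic point of $J^6$.

\begin{theo}\label{th.rat}
For an admissible equation the following conditions are equivalent: $F$ is rational in $y^{(6)}$; $F_{666}=0$; the equation is equivalent to one of the eight equations below.
\begin{itemize}
\item[1.] For $j=0,1,2,3$, the equation
\begin{equation}\label{scroll}
\det\big(c_{7-2j+m+n}\big)_{m,n=0}^{j}=0,\qquad c_i=y^{(i)}/i!\,.
\end{equation}
\item[2.] The equation of Bryant's weak $G_2$ structure,
\begin{equation}\label{bryant}
y^{(7)}=7\frac{us}{r}+\frac{49}{10}\frac{t^2}{r}-28\frac{ts^2}{r^2}+\frac{35}2\frac{s^4}{r^3}.
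\end{equation}
\item[3.] The equation of the two--cusped sextics of \cite{DG},
\begin{equation}\label{sextic}
y^{(7)}=\frac{21}5\frac{ut}{s}-\frac{84}{25}\frac{t^3}{s^2}.
\end{equation}
\item[4.] The equation {\rm(\ref{cubic})} of plane cuspidal cubics.
\item[5.] The equation
\begin{equation}\label{new}
3r\,\frac{d\nu}{dx}=\rho\,(4-\nu)(2\nu+1),\quad\text{where}\quad
\rho^2=\frac{5s^2-3rt}{45},\quad \nu=\frac{r}{\rho^2}\frac{d\rho}{dx}-\frac{4s}{3\rho}.
\end{equation}
\end{itemize}
These equations are admissible and pairwise inequivalent. Their torsion is as follows, with $*$ marking a form which is not identically zero.
\[
\begin{array}{l|cccc}
&\lambda&\tau_2&\tau_3&d\Theta\\\hline
(\ref{scroll}),\ j=0&0&0&0&0\\
(\ref{scroll}),\ j=1,2,3&0&0&*&0\\
(\ref{bryant})&*&0&0&0\\
(\ref{sextic})&0&*&0&0\\
(\ref{cubic})&*&0&*&0\\
(\ref{new})&*&*&*&*
\end{array}
\]
\end{theo}

The three rows with $\tau_3=0$ are the geometries of \cite[Theorem 5.2]{DG}.

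A $GL(2)$ structure is a \emph{Veronese web} \cite{GZ} if in some local frame $\theta(z)\wedge d\theta(z)=0$ for every constant $z$. Such webs correspond to twistor surfaces fibred over $\CP^1$, and to solutions of a dispersionless Hirota hierarchy \cite{GZ,Kry}. The next theorem makes no assumption on the form of $F$.

\begin{theo}\label{th.types}
Let {\rm(\ref{ode})} be admissible.
\begin{itemize}
\item[1.] The Lee form is closed if and only if the equation is equivalent to one of the seven equations in items 1--4 of Theorem \ref{th.rat}. The structure is conformally co--calibrated for exactly six of them, the exception being {\rm(\ref{sextic})}.
\item[2.] $\lambda=\tau_2=0$ if and only if the $GL(2)$ structure is a Veronese web.
\item[3.] $\tau_2=0$ and $\lambda\not\equiv0$ if and only if the equation is equivalent to {\rm(\ref{bryant})} or to the equation of cuspidal cubics.
\item[4.] $\lambda=0$ if and only if the contact distribution of the twistor three--fold restricts to $\OO(2)\oplus\OO(4)$ on every twistor curve. This holds for every complete family of smooth rational curves of self--intersection $6$ on a surface.
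\end{itemize}
The exact types
\[
\W_1+\W_2,\qquad\W_1+\W_2+\W_4,\qquad\W_2+\W_3,\qquad\W_1+\W_2+\W_3
\]
do not arise from admissible equations. The other twelve do.
\end{theo}

The classes in items 2 and 4 have functional moduli (compare \cite{FL}), so there is no finite list for them. Item 4 is a characterisation only, and we do not give a normal form for that class.

\section{Examples}\label{s.ex}
Equations (\ref{bryant}) and (\ref{sextic}) are treated in \cite{DG}, where their rows of the table are established. For (\ref{sextic}) we have $\sa\ne0$, and the discriminant of $a$ is a non--zero multiple of $5su-6t^2$ \cite[proof of Theorem 5.2]{DG}. Thus $a$ takes every non--zero value in $V_2$.

\subsection*{Example 1} The solutions of (\ref{scroll}) are the quotients $y=R_1/R_2$ of polynomials of degrees $6-j$ and $j$. They are the hyperplane sections of the four rational normal scrolls in $\CP^7$. These families appear in \cite{Dou}, and $j=3$ is Example 2 of \cite{DG}. As $R_2^2\,\delta y$ is a sextic in $x$, the equations are admissible. They define Veronese webs, with $\theta(z)=R_2(z)^2\,d(y(z))$. Expanding the determinant shows that $F$ has degree exactly two in $u$ if $j>0$.

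\subsection*{Example 2} The equation of cuspidal cubics is admissible, and its $G_2$ structure is co--calibrated \cite{DD}. By \cite[Section 5]{DD} it has the form
\begin{equation}\label{cubic}
6J\frac{d^2J}{dx^2}-7\Big(\frac{dJ}{dx}\Big)^2=f(q,r,s)J^2+cJ^{8/3},\qquad J=\frac{9q^2t-45qrs+40r^3}{q^3},
\end{equation}
for a certain function $f$ and constant $c\ne0$, whose values we shall not need.

\subsection*{Example 3} The affine maps of the $(x,p)$ plane lift to a seven--dimensional group of contact transformations, with generating functions
\begin{equation}\label{gen}
1,\quad x,\quad p,\quad x^2,\quad xp,\quad p^2,\quad y .
\end{equation}
The equi--affine curvature of the curve $(x,p(x))$ is $-5(\rho r^{-4/3})^2$, and its equi--affine arc element is $r^{1/3}dx$. So $\rho\,dx/r$ is invariant under the group, and so is $\nu$, the derivative of $\log(\rho r^{-4/3})$ with respect to this form. Hence (\ref{new}) is invariant.

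Consider the curve
\[
x=\tau^2,\qquad y=\tfrac23\tau^3+2\tau,\qquad p=\tau+\tau^{-1}.
\]
Along it
\[
r=\frac{3-x}{4\tau^5},\quad s=\frac{3(x-5)}{8\tau^7},\quad t=\frac{15(7-x)}{16\tau^9},\quad \rho=\frac1{4\tau^7},\quad\nu=\frac{3x-1}2,
\]
and both sides of (\ref{new}) equal $9(3-x)/(8\tau^5)$. The functions (\ref{gen}) restrict to a basis of the span of $\tau^{-2},\tau^{-1},\dots,\tau^4$. The orbit of the curve is therefore open in the solution space, and the linearised equation along it is trivialisable. This proves that (\ref{new}) is admissible. Written out, it reads
\begin{equation}\label{new2}
\D^2\rho=\frac43\frac{(\D\rho)^2}{\rho}+\Big(\frac{7\rho}{3r}+\text{const}\cdot\frac sr\Big)\D\rho+(\text{terms free of }u),
\end{equation}
so $F$ is quadratic in $u$.

\section{The Bianchi identity}\label{s.bianchi}
The characteristic variety of the W\"unschmann conditions is the tangential variety of the rational normal curve \cite{FK}. We use its desingularisation $\CP^1\times\CP^1$ to find the free first derivatives of $T$.

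Let $\cS\cong V_1\otimes\OO(-5)$ be the sub--bundle of $V^*\otimes\OO$ over $\CP^1$ spanned by $\theta=\theta(z)$ and $\theta_z=\p_z\theta$. Let $\cI^k\subset\Lambda^kV^*\otimes\OO$ be the degree $k$ part of the ideal generated by $\cS$. There are Koszul resolutions
\begin{gather}
0\to S^2\cS\to\cS\otimes V^*\to\cI^2\to0,\label{K2}\\
0\to S^3\cS\to S^2\cS\otimes V^*\to\cS\otimes\Lambda^2V^*\to\cI^3\to0 .\label{K3}
\end{gather}
A $V$--valued $k$--form is a section of $\Lambda^kV^*\otimes\OO(6)$, and $H^0(\cS(6))$ is the subalgebra $\gl\subset V^*\otimes V$. So (\ref{K2}) gives
\[
0\to V^*\otimes\gl\to H^0(\cI^2(6))\to H^1(S^2\cS(6))\to0 ,
\]
where the first map describes the change of torsion under a change of connection.

By (T1) and equivariance, $\cT\subset H^0(\cI^2(6))$. The only irreducible type shared by $\cT$ and $V^*\otimes\gl$ is $V_4$, which occurs in $V^*\otimes\sll$. For a torsion coming from $V^*\otimes\sll$, (\ref{str}) shows that the two coefficients in (T2) are in the ratio $3:2$, whereas in $\cT$ the ratio is $7:2$. Hence $\cT$ meets $V^*\otimes\gl$ in zero. Counting dimensions, we may identify
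\begin{equation}\label{TH}
\cT=H^1(S^2\cS(6))=V_2\otimes V_2 .
\end{equation}

Let $V_{k,m}$ be the space of polynomials of bidegree $(k,m)$ in $(\tilde z,z)$, and put $\Delta=\tilde z-z$. Its irreducible summand $V_{k+m-2i}$ is generated by $\Delta^i$. The polarisations of $v\in V_6$, $f\in V_2$ and $e\in V_4$ are
\[
\hat v=v+\tfrac16\Delta v_z\in V_{1,5},\quad \hat f=f+\tfrac12\Delta f_z\in V_{1,1},\quad\hat e=e+\tfrac12\Delta e_z+\tfrac1{12}\Delta^2e_{zz}\in V_{2,2}.
\]
By Serre duality $H^1(S^k\cS(m))^*=V_{k,5k-m-2}$, and the Koszul map $S^{k+1}\cS\to S^k\cS\otimes V^*$ is dual to multiplication by $\hat v$. In particular $\cT^*=\hat V_4\oplus\Delta\hat V_2\oplus\C\Delta^2$. Evaluating the products on the tensors $(z_1-z_2)^i$ gives
\begin{equation}\label{mult}
\begin{aligned}
f\otimes v\mapsto\hat f\hat v:&\qquad 1,\ \ \tfrac13\Delta,\ \ -\tfrac16\Delta^2&&\text{for } i=0,1,2,\\
e\otimes v\mapsto\hat e\hat v:&\qquad 1,\ \ -\tfrac1{12}\Delta^3&&\text{for } i=0,3 .
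\end{aligned}
\end{equation}

\begin{lemma}\label{l.van}
$H^0(\cI^2(2))=0$.
\end{lemma}
\noindent{\bf Proof.} Since $H^0(\cS(2))=0$, (\ref{K2}) shows that this space is dual to the cokernel of $V_{1,1}\otimes V\to V_{2,6}$. That map is onto by the first line of (\ref{mult}).\koniec

\begin{prop}\label{p.bianchi}
There are a submodule $\cP=V_{10}\oplus V_8\oplus V_6\oplus V_4$ of $V^*\otimes\cT$ and an equivariant quadratic map $\mathcal Q$ such that, for every admissible equation,
\[
\nabla T\in\mathcal Q(T)+\cP .
\]
The curvature $R$ of $\Gamma$ is a universal linear function of $\nabla T$ plus a universal quadratic function of $T$. The summands $V_{10},V_4$ of $\cP$ are detected by $\nabla b$, that is, they project injectively to $V^*\otimes V_4$. The summands $V_8,V_6,V_4$ are detected by $\nabla a$, and $V_6$ is detected by $\nabla\lambda$.
\end{prop}
\noindent{\bf Proof.} Put $\cP=H^1(S^3\cS(6))=V_{3,7}^*$. The map $\cP\to V^*\otimes\cT$ is dual to $V_{2,2}\otimes V\to V_{3,7}$. By (\ref{mult}), the image of $\hat V_4\otimes V$ contains $1,\Delta^3$, that of $\Delta\hat V_2\otimes V$ contains $\Delta,\Delta^2,\Delta^3$, and that of $\Delta^2\otimes V$ contains $\Delta^2$. This proves injectivity and the statements about detection.

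The first Bianchi identity says that $R\wedge\theta-\mathrm{Alt}(\nabla T)$ is a fixed quadratic expression in $T$. It thus suffices to show that a solution $(R,\Sigma)$ of the linear equation $R\wedge\theta=\mathrm{Alt}(\Sigma)$, with $\Sigma\in V^*\otimes\cT$, has $\Sigma\in\cP$, and has $R=0$ if $\Sigma=0$.

Let $\mathcal K=(S^2\cS\otimes V^*)/S^3\cS$, the kernel of the map onto $\cI^3$ in (\ref{K3}). The form $R\wedge\theta$ is the image of $R\in H^0(\cS(6))\otimes\Lambda^2V^*$, so it is killed by the connecting map $H^0(\cI^3(6))\to H^1(\mathcal K(6))$. The wedge product maps (\ref{K2})$\,\otimes V^*$ to the sequence $0\to\mathcal K\to\cS\otimes\Lambda^2V^*\to\cI^3\to0$. By naturality, $\Sigma$ lies in the kernel of $V^*\otimes H^1(S^2\cS(6))\to H^1(\mathcal K(6))$, which is $\cP$. If $\Sigma=0$, then $R\in H^0(\mathcal K(6))=\ker(\cP\to V^*\otimes\cT)=0$.\koniec

\section{Veronese webs and twistor theory}\label{s.twistor}
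Fix a local frame on $M$ and a compatible connection with torsion $T(z)$. Its $\sll$ part is a one--form $\gamma(z)$, quadratic in $z$. With a suitable sign convention, on $M\times\CP^1$ we have
\begin{equation}\label{dth}
d\theta\equiv\pi\wedge\theta_z+T(z)\mod\theta,\qquad\text{where }\pi=dz+\gamma(z).
\end{equation}
Let $\cS_0\cong\OO(-6)$ be the line spanned by $\theta$. After twisting by $\OO(6)$, the filtration $\cS_0^2\subset\cS_0\cS\subset S^2\cS$ has quotients $\OO(-6),\OO(-4),\OO(-2)$. These have no sections, and their first cohomology groups are $V_4,V_2,V_0$. Under (\ref{TH}) they carry $b,a,\lambda$ respectively.

\begin{prop}\label{p.web}
The structure is a Veronese web if and only if $a=\lambda=0$.
\end{prop}
\noindent{\bf Proof.} The sequence $0\to\cS_0^2\to\cS_0\otimes V^*\to\cS_0\wedge V^*\to0$ is contained in (\ref{K2}), and shows that $H^0((\cS_0\wedge V^*)(6))$ maps onto $H^1(\cS_0^2(6))=V_4$. So $a=\lambda=0$ if and only if some compatible connection has $T(z)\equiv0$ modulo $\theta(z)$. For a Veronese web the trivial connection of the defining frame has this property.

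Conversely, for such a connection $d\theta=\pi\wedge\theta_z+\alpha\wedge\theta$ with some one--form $\alpha$. Differentiating and multiplying by $\theta\wedge\pi$ gives $d\pi\wedge\theta_z\wedge\theta\wedge\pi=0$. Modulo $\pi$, the form $d\pi$ is the curvature $d_M\gamma-\gamma\wedge\gamma_z$, which is quadratic in $z$. At each point of $M$ this curvature is therefore a section of $\cI^2(2)$, and it vanishes by Lemma \ref{l.van}. Hence there is a frame with $\gamma=0$. In this frame $\theta(z)$ is integrable for each constant $z$.\koniec

The twistor three--fold is the space of Cauchy characteristics of $\theta$ on $M\times\CP^1$, and the twistor curves are the images of the fibres $\CP^1$. Equations arising from curves on a surface were characterised by point invariants in \cite{Kry}. We need their relation to the torsion.

\begin{prop}\label{p.tw}
On a twistor curve $L$ the contact distribution is $\OO(2)\oplus\OO(4)$ if $\lambda=0$ at the corresponding point of $M$, and $\OO(3)\oplus\OO(3)$ otherwise. If $M$ parametrises smooth rational curves with normal bundle $\OO(6)$ on a surface, then $\lambda=0$, and $a$ vanishes at $L$ if and only if the normal sequence of $L$ splits.
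\end{prop}
\noindent{\bf Proof.} Over an open cover of $\CP^1$ write $T=\theta_z\wedge\eta_i+\theta\wedge\alpha_i$. The class (\ref{TH}) of $T$ is represented by the symmetric tensors
\begin{equation}\label{coc}
\theta_z\otimes(\eta_i-\eta_j)+\theta\otimes(\alpha_i-\alpha_j).
\end{equation}
By (\ref{dth}), $d\theta\equiv(\pi-\eta_i)\wedge\theta_z$ modulo $\theta$. So the dual of the contact distribution is spanned, modulo $\theta$, by $\theta_z$ and $\pi-\eta_i$. It is an extension of $\OO(-2)$ by $\OO(-4)$ whose class is the $\theta_z^2$ coefficient of (\ref{coc}), that is $\lambda$. This proves the first claim.

The cotangent bundle of a twistor surface pulls back to an integrable system spanned by $\theta$ and forms $\pi-\eta_i$, with $\eta_i-\eta_j$ a multiple of $\theta$. Integrability and (\ref{dth}) give $T\equiv\theta_z\wedge\eta_i$ modulo $\theta$, so these $\eta_i$ may be used in (\ref{coc}). Then the $\theta_z^2$ coefficient is zero, and the $\theta\theta_z$ coefficient is the extension class of the conormal sequence.\koniec

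For $\xi=\sum_{i=1}^5\xi_ix^{-i}\in H^1(\OO(-6))\cong V_4$ and $\epsilon\in\C$, glue a neighbourhood of a rational curve $L=\{y=0\}$ by
\begin{equation}\label{glue}
\tilde x=\frac1x+\epsilon\frac y{x^4},\qquad\tilde y=\frac{y}{x^6\,(1+\xi(x)\,y)} .
\end{equation}
The normal bundle of $L$ is identified with $\OO(6)$, which gives a frame at the point $L$ of the moduli space.

\begin{lemma}\label{l.scroll}
Each $b\in V_4$ is a value of the torsion of exactly one of the equations {\rm(\ref{scroll})}. There are admissible equations with $\lambda=0$, $a\ne0$ and $b\ne0$.
\end{lemma}
\noindent{\bf Proof.} For $\epsilon=0$, (\ref{glue}) is the projectivisation of the extension of $\OO(6)$ by $\OO$ with class $\xi$. This bundle is globally generated, so it is $\OO(j)\oplus\OO(6-j)$ with $0\le j\le3$, where $j$ depends only on the orbit of $\xi$. The deformations of $L$ are the curves of Example 1, and each curve of Example 1 arises as such an $L$.

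The torsion $b$ at $L$ is a holomorphic, $SL(2)$--equivariant function of $\xi$. Rescaling $y$ shows that it is homogeneous of degree one. By Schur's lemma it is a constant multiple of $\xi$, and the constant is non--zero because $F_{66}\ne0$ for $j=1$. This proves the first claim.

Now take $\xi\neq0$ and $\epsilon\ne0$ small. Then $b\ne0$ by continuity. The normal sequence has class $\pm\epsilon x^{-2}\ne0$ in $H^1(\OO(-4))$, and Proposition \ref{p.tw} applies.\koniec

\section{Equations rational in $y^{(6)}$}\label{s.quad}
\begin{lemma}\label{l.rat}
If $W=0$ and $F$ is rational in $u$, then $F_{666}=0$.
\end{lemma}
\noindent{\bf Proof.} Otherwise, over a generic point of $J^5$, $F$ has a leading term $\kappa v^m$, either at a pole, with $v=u-u_0$ and $m\le-1$, or at infinity, with $v=u$ and $m\ge3$. In both cases $\D$ acts on leading terms as $\kappa v^m\p_v$, and the terms of (\ref{W}) containing $F_5$ or $F_4$ are less singular than $v^{3m-3}$. The coefficient of $\kappa^3v^{3m-3}$ in $W$ is
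\[
49m(m-1)(2m-2)-42m^2(m-1)+4m^3=2m(5m-7)(6m-7),
\]
which is not zero.\koniec

\begin{prop}\label{p.quad}
An admissible equation with $F_{666}=0$ satisfies
\begin{equation}\label{du}
\p_u\sfb=0,\qquad\p_u\sa=0,\qquad\p_u\Lambda=\tfrac3{28}\,\sa\sfb .
\end{equation}
There are two $GL(2)$ orbits $O_1,O_2\subset\cT$, independent of the equation and with $\lambda\ne0$ on both, such that at generic points
\begin{itemize}
\item[i)] $T\in O_1$ if $b\not\equiv0$ and $a\not\equiv0$,
\item[ii)] $T\in O_2$ if $b\not\equiv0$, $a\equiv0$ and $\lambda\not\equiv0$.
\end{itemize}
\end{prop}
The proof occupies the rest of this section.

\subsection{The linear case}
Let $F=Bu+C$, and put $\p=\p_x+p\p_y+\dots+t\p_s$. Then $\sfb=0$ and $\sa=14B_t$. The coefficient of $u$ in (\ref{W}) gives $C_{tt}=\p B_t+\frac75B_s-\frac47BB_t$. Hence
\[
\Lambda=14B_{tt}u+\Lambda_0,\qquad\Lambda_0=14\,\p B_t+\tfrac{14}5B_s+4BB_t .
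\]
The coefficients of $u^2$ and $u$ in (\ref{DL}) give $B_{ttt}=0$ and $14\,\p B_{tt}+16BB_{tt}+\p_t\Lambda_0=0$. The coefficient of $t^2$ in the last equation is $14B_{tt}^2$. So $B_{tt}=0$, and (\ref{du}) holds.

\subsection{A normal form in the quadratic case}
Let $F=7Au^2+O(u)$ with $A\ne0$, and put $N=A_t+6A^2$. The coefficient of $u^3$ in $W$ is
\[
343(A_{tt}+22AA_t+60A^3)=343(N_t+10AN),
\]
so $N_t=-10AN$. The coefficient of $u^2$ in $\Lambda$ is then $98(N_t+15AN)=490AN$, and that of $u^3$ in (\ref{DL}) is
\[
490\big((AN)_t+16A^2N\big)=490N^2 .
\]
Thus $N=0$. This means $A=1/(6(t-g))$ with $g\in\cA$, where $\cA$ is the ring of functions of $(x,y,p,q,r,s)$.

Replace $(t,u)$ by the coordinates
\[
w=(t-g)^{1/6},\qquad\zeta=\D w/w .
\]
The equation becomes $\D\zeta=\zeta^2+B\zeta+C$, with new functions $B,C$ independent of $\zeta$. Let a dot denote $w\p_w$, and put
\begin{gather*}
h=g_s,\qquad S=B+h,\qquad\cR=\cA[w^3],\\
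\D_0=\p_x+p\p_y+q\p_p+r\p_q+s\p_r+g\p_s,\qquad\p=\D_0+w^6\p_s .
\end{gather*}
The operator $\p$ preserves $\cR$ and $w^4\cR$. We have
\[
\D=\p+\zeta w\p_w+(\zeta^2+B\zeta+C)\p_\zeta,\qquad 6w^6\p_u=\p_\zeta,\qquad X:=6w^6\p_t=w\p_w-(6\zeta+h)\p_\zeta .
\]
Differentiating $F=6w^6(7\zeta^2+B\zeta+C)+\D^2g$ yields
\begin{align*}
F_6&=14\zeta+S,\\
\D F_6&=14\zeta^2+(14B+\dot B)\zeta+14C+\p S,\\
F_5&=-42\zeta^2+(\dot B-14h)\zeta+6C+\dot C-hB+2\p h+g_r,\\
F_4&=42h\zeta^2+(6w^6S_s-h\dot B-14\p h-14g_r)\zeta+(\text{terms free of }\zeta).
\end{align*}
The coefficient of $\zeta^2$ in $W$ is $294(\dot B-3B-h/5)$. Hence
\begin{equation}\label{B}
B=\beta w^3-\tfrac1{15}h,\qquad\beta\in\cA .
\end{equation}
Modulo $\cR$, the coefficient of $\zeta$ in $W$ is $-49(\ddot C-12\dot C+32C)$. The indicial roots $4$ and $8$ are not multiples of $3$, so $C\equiv kw^4+\tilde kw^8$ modulo $\cR$, with $k,\tilde k\in\cA$.

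Formula (\ref{inv}) reads
\[
w^6\Lambda=21\,\D F_6-3F_6^2-35F_5+2F_6\,XF_6+\tfrac73XF_5-\tfrac{14}5\p_\zeta F_4 ,
\]
and substitution gives
\begin{equation}\label{abl}
\sfb=\tfrac73w^{-6},\qquad\sa=42\beta w^{-3},\qquad w^6\Lambda=63\beta w^3\zeta+l ,
\end{equation}
where $l$ is independent of $\zeta$ and
\[
l\equiv\tfrac73(\ddot C-9\dot C+36C)\equiv\tfrac{112}3kw^4+\tfrac{196}3\tilde kw^8\mod\cR .
\]
This proves (\ref{du}).

Equation (\ref{DL}) is $(\D-4\zeta+S/7)(w^6\Lambda)=0$. Its coefficients of $\zeta$ and $1$ are
\begin{gather}
\dot l-4l+63w^3\big(\D_0\beta+\tfrac1{15}h\beta+\tfrac87\beta^2w^3+\beta_sw^6\big)=0,\label{e1}\\
63\beta w^3C+\p l+\tfrac17Sl=0 .\label{e0}
\end{gather}
From (\ref{e1}) we get $\tilde k=0$ and
\begin{equation}\label{l}
l=\tfrac{112}3kw^4+63\big(\D_0\beta+\tfrac1{15}h\beta\big)w^3-36\beta^2w^6-\tfrac{63}5\beta_sw^9 .
\end{equation}
The coefficient of $w^7$ in (\ref{e0}) is now $(63+\frac{16}3)\beta k$. Therefore
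\begin{equation}\label{bk}
\beta k=0 .
\end{equation}

\subsection{The torsion along a solution}
Write $\Omega=w^2E^2$, so that $\D E=SE/14$. Put $\chi=w^{-1}E^{1/2}$, so that $\Omega\sfb=\frac73\chi^4$. On each solution use the parameter $\sigma$ with $d/d\sigma=\chi^2\D$, and denote this derivative by a prime. Then
\begin{equation}\label{rule}
(w^mE^if)'=w^{m-2}E^{i+1}\big(\D+m\zeta+\tfrac i{14}S\big)f .
\end{equation}
The functions $\ell_1/\chi$ and $\ell_2/\chi$ solve $f''+Kf=0$, where $K=\chi^4(P+\D^2\chi/\chi)$. We have $\D\chi/\chi=-\zeta+S/28$, and (\ref{P}) gives $56P\equiv36\beta w^3\zeta+32kw^4$ modulo $\cR$. Hence
\begin{equation}\label{K}
K=w^{-4}E^2Q,\qquad Q\equiv-\tfrac9{28}\beta w^3\zeta-\tfrac37kw^4\mod\cR .
\end{equation}
By (\ref{poly}), the function $\psi=\frac9{14}\beta wE$, a constant multiple of $\Omega\sa/\chi^2$, is a quadratic form in the solutions of $f''+Kf=0$, and the function $1$ is a quartic form in them. The second and fourth symmetric powers of this equation give
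\begin{gather}
\psi'''+4K\psi'+2K'\psi=0,\label{sym2}\\
K'''+16KK'=0 .\label{sym4}
\end{gather}
The functions $K(\sigma)$, $\psi(\sigma)$ and the constant $\lambda=\Omega\Lambda$ determine $T$ up to $SL(2)$. The centre of $GL(2)$ acts by rescaling $E$.

\medskip\noindent{\bf Case i).} Here $\beta\ne0$, so $k=0$ by (\ref{bk}). By (\ref{rule}),
\[
\psi'=\tfrac9{14}w^{-1}E^2\big(\beta\zeta+\D_0\beta+\tfrac1{15}h\beta+\tfrac1{14}\beta^2w^3+\beta_sw^6\big).
\]
Apply (\ref{rule}) twice more, and remove the factor $\frac9{14}w^{-5}E^4$ from (\ref{sym2}). The coefficients of $\zeta^2$ in its three terms are $\frac97\beta^2w^3+24\beta_sw^6$, $-\frac97\beta^2w^3$ and $0$. So $\beta_s=0$. Comparison with (\ref{abl}) and (\ref{l}) now gives the Riccati equation
\[
\psi'=\psi^2+\mu,\qquad\mu=\lambda/98 .
\]
Both $\psi'$ and $\mu$ are non--zero at generic points, since they contain $\beta\zeta$.

Equation (\ref{sym2}) has the first integral $2\psi\psi''-\psi'^2+4K\psi^2$. It follows that
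\[
K=-\tfrac34\psi^2-\tfrac12\mu+c\,\psi^{-2},\qquad c'=0 .
\]
By (\ref{sym4}), $K''+8K^2$ is constant along solutions. It is a Laurent polynomial in $\psi$, and its $\psi^{-4}$ coefficient gives $c\,(4c+3\mu^2)=0$. By (\ref{K}), $E^{-4}c$ is a polynomial of degree at most one in $\zeta$, while $E^{-4}\mu^2$ has degree two. So $c=0$.

On a given solution, rescale $E$ to make $\mu=1$ and shift $\sigma$. Then
\[
\psi=\tan\sigma,\qquad K=-\tfrac34\tan^2\sigma-\tfrac12 ,
\]
and these data define a single orbit $O_1$.

\medskip\noindent{\bf Case ii).} Here $\beta=0$, $k\ne0$ and $\lambda=\frac{112}3kE^2$. By (\ref{K}), $K=K_0+K_1$, where $K_0=-\frac37kE^2=-\frac9{784}\lambda$ is constant along solutions, and
\[
K_1=E^2\sum_mq_mw^m,\qquad q_m\in\cA,\quad m\equiv2\bmod3 .
\]
By (\ref{rule}), the coefficient of $\zeta^3$ in (\ref{sym4}) is $E^5\sum m(m-1)(m-2)q_mw^{m-6}$. So $K_1=q_2w^2E^2$. Next,
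\[
K_1'\in E^3(2q_2\zeta+\cR),\qquad K_1''\in w^{-2}E^4\big(2q_2\zeta^2+2q_2kw^4+\cR+\cR\zeta\big).
\]
Remove the factor $w^{-4}E^5$ from (\ref{sym4}). The coefficients of $w^4\zeta$ in $K_1'''$, $16K_0K_1'$ and $16K_1K_1'$ are $8q_2k$, $-\frac{96}7q_2k$ and $0$. Hence $q_2=0$. So $K=-\frac9{784}\lambda$ and $\psi=0$, which defines a single orbit $O_2$. This completes the proof of Proposition \ref{p.quad}.\koniec

\section{Proofs of the classification theorems}\label{s.proofs}
\begin{prop}\label{p.uni}
Consider admissible equations with $F_{666}=0$ in one of the classes
\[
\text{\rm I)}\ a\equiv0,\qquad\text{\rm II)}\ b\equiv0,\qquad\text{\rm III)}\ T\text{ takes values in }O_1 .
\]
Within each class $\nabla T$ and $R$ are universal equivariant functions of $T$, and these functions are quadratic in classes {\rm I} and {\rm II}. Two structures of the same class whose torsions share a value are locally equivalent.
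\end{prop}
\noindent{\bf Proof.} By Proposition \ref{p.bianchi} we must determine the four components of $\nabla T-\mathcal Q(T)\in\cP$. By (\ref{lead}) and (\ref{du}), the components in $V_{10},V_8,V_6$ are universal quadratic functions of $T$. The component in $V_4$ is fixed by $\nabla a=0$ in class I, and by $\nabla b=0$ in class II.

In class III, let $\Sigma$ be the difference of two values of $\nabla T$ over the same $T\in O_1$. It lies in the summand $V_4$ of $\cP$. So its $\lambda$ part is zero, and its $b$ part is the third transvectant $v\mapsto\langle e,v\rangle_3$ for some $e\in V_4$, with $e=0$ only if $\Sigma=0$. The image of $\Sigma$ lies in the tangent space $\gl\cdot T$ of the orbit. Since $\lambda\ne0$, it lies in $\sll\cdot T$, and $\Sigma$ has rank at most $3$. For $e=1$ the transvectant is a multiple of $v_{zzz}$ and has rank $4$. The polynomial $1$ lies in the closure of every non--zero orbit, so the rank is at least $4$ for all $e\ne0$. Hence $\Sigma=0$. Thus $\nabla T$ is an equivariant, and so holomorphic, function on $O_1$.

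In each class the structure functions of the coframe $(\theta,\Gamma)$, and the coframe derivatives of $T$, are now fixed functions of $T$. In exponential coordinates, $T$ and the coframe solve a fixed system of ODEs along rays. They are therefore determined by the value of $T$ at the origin. This is Cartan's uniqueness theorem for coframes; see \cite{Olv}.\koniec

\noindent{\bf Proof of Theorem \ref{th.rat}.} The first two conditions are equivalent by Lemma \ref{l.rat}, and they are contact invariant by (\ref{lead}). By Section \ref{s.ex} the eight equations are admissible and satisfy them. Equation (\ref{cubic}) has the normal form of Section \ref{s.quad} with $\beta=0$ and $k\ne0$, so it realises $O_2$. By (\ref{new2}), equation (\ref{new}) has $\beta w^3=7\rho/(3r)\ne0$, so it realises $O_1$.

Let $F_{666}=0$, and suppose first that $b\not\equiv0$. We apply Propositions \ref{p.quad} and \ref{p.uni}. If $a\not\equiv0$, the equation is equivalent to (\ref{new}). If $a\equiv0$ and $\lambda\not\equiv0$, it is equivalent to (\ref{cubic}). If $a\equiv\lambda\equiv0$, it is equivalent to one of (\ref{scroll}), by Lemma \ref{l.scroll}.

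The case $b\equiv0$ is that of \cite{DG}, and we give a short proof. The quadratic function expressing $\nabla a$ does not involve $\lambda$, because $V^*\otimes V_2$ contains neither $V_2$ nor $V_0$. The Ricci identity for $a$ therefore has the form
\[
E_3(a)+\lambda E_2(a)+\lambda^2R_0\cdot a=0\quad\text{in }\Lambda^2V^*\otimes V_2 ,
\]
where $E_i$ is a universal covariant of degree $i$ and $R_0$ is the coefficient of $\lambda^2$ in $R$. Equation (\ref{sextic}) has $\lambda=0$ and realises all $a\ne0$, so $E_3=0$. The term $E_2(a)$ lies in the isotypic components $V_4$ and $V_0$, while $R_0\cdot a$ lies in the component $V_2$. So $\lambda^2R_0\cdot a=0$.

The invariant map $R_0:\Lambda^2V\to\gl$ is either zero or has image $\sll$. If it were zero, the Bianchi identity for (\ref{bryant}) would say that the seven--dimensional cross product satisfies the Jacobi identity, which it does not. Hence $\lambda a=0$. The values $T=0$, $(0,0,\lambda)$ and $(0,a,0)$ are realised by $y^{(7)}=0$, (\ref{bryant}) and (\ref{sextic}), and Proposition \ref{p.uni} completes the list.

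The first three columns of the table are now established. Together with Lemma \ref{l.scroll} they show that the eight equations are inequivalent. By (\ref{lee}) and (\ref{du}), $(d\Theta)_{10}=0$ for all of them, and $(d\Theta)_6=0$ exactly when $\sa\sfb=0$. So $d\Theta\ne0$ for (\ref{new}). The $V_2$ part of $d\Theta$ vanishes when $a=0$, so $d\Theta=0$ for the six equations with $a=0$. For (\ref{sextic}) the Lee form is closed by \cite{DG}.\koniec

\noindent{\bf Proof of Theorem \ref{th.types}.} If $d\Theta=0$ then $F_{666}=0$ by (\ref{lee}), so item 1 follows from Theorem \ref{th.rat}. Items 2 and 4 are Propositions \ref{p.web} and \ref{p.tw}.

For item 3, let $a\equiv0$. The module $S^2(V_4\oplus V_0)$ contains no $V_6$, so $\mathcal Q(T)$ has no $V_6$ component. The $V_6$ component of $\nabla T$ thus lies in $\cP$, where it is detected by $\nabla a=0$. Hence $\nabla\lambda=0$. If $\lambda\not\equiv0$, then $\Gamma_1$ is a constant multiple of $d\log\lambda$ and $d\Theta=0$. The table leaves only (\ref{bryant}) and (\ref{cubic}).

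The equations with closed Lee form give the exact types $0$, $\W_1$, $\W_2$, $\W_3$ and $\W_1+\W_3$, and by item 1 no other type without $\W_4$ occurs. A conformal change adds $\W_4$ to each of these five. Lemma \ref{l.scroll} gives $\W_2+\W_3+\W_4$, and (\ref{new}) gives $\W_1+\W_2+\W_3+\W_4$. The remaining type $\W_1+\W_2+\W_4$ would have $F_{66}=0$, and it is excluded by the table.\koniec

\begin{thebibliography}{99}
\bibitem{B87} Bryant, R. L. (1987) Metrics with exceptional holonomy. Ann. of Math. {\bf 126}, 525--576.
\bibitem{CDT} \v Cap, A., Doubrov, B. \& The, D. On C-class equations. {\tt arXiv:1709.01130}.
\bibitem{Dou} Doubrov, B. (2008) Generalized Wilczynski invariants for non-linear ordinary differential equations. IMA Vol. Math. Appl. {\bf 144}, 25--40. {\tt arXiv:math/0702251}.
\bibitem{DD} Doubrov, B. \& Dunajski, M. Co--calibrated $G_2$ structure from cuspidal cubics. {\tt arXiv:1107.2813}.
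\bibitem{DG} Dunajski, M. \& Godli\'nski, M. $GL(2,\mathbb R)$ structures, $G_2$ geometry and twistor theory. {\tt arXiv:1002.3963}.
\bibitem{FL} Falla Luza, M. \& Loray, F. (2016) On the number of fibrations transverse to a rational curve in complex surfaces. C. R. Math. {\bf 354}, 470--474.
\bibitem{FK} Ferapontov, E. V. \& Kruglikov, B. Dispersionless integrable hierarchies and $GL(2,\mathbb R)$ geometry. {\tt arXiv:1607.01966}.
\bibitem{FG} Fern\'andez, M. \& Gray, A. (1982) Riemannian manifolds with structure group $G_2$. Ann. Mat. Pura Appl. {\bf 132}, 19--45.
\bibitem{GZ} Gelfand, I. M. \& Zakharevich, I. (1991) Webs, Veronese curves, and bihamiltonian systems. J. Funct. Anal. {\bf 99}, 150--178.
\bibitem{KT} Kessy, J. A. \& The, D. Symmetry gaps for higher order ordinary differential equations. {\tt arXiv:2110.03954}.
\bibitem{Kry} Kry\'nski, W. Paraconformal structures, ordinary differential equations and totally geodesic manifolds. {\tt arXiv:1310.6855}.
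\bibitem{Olv} Olver, P. J. (1995) {\em Equivalence, Invariants, and Symmetry}. Cambridge University Press.
\end{thebibliography}
\end{document}
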